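\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amssymb,mathtools,fullpage,enumitem,hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[lemma]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defi}[1]{\textsf{#1}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\tr}{tr}
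\DeclareMathOperator{\supp}{supp}

\title[Stiffness tensor fields from earthquake onsets]{Reconstruction of inhomogeneous anisotropic stiffness tensors from the onsets of unknown earthquakes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We recover a smooth, inhomogeneous, anisotropic elastic medium in three dimensions from passive measurements of its fastest wave. The sources are a dense family of point earthquakes whose positions, origin times, moment tensors and time histories are unknown. Each is recorded on a small surface patch where the material is known, for an arbitrarily short time after its first arrival. If the quasi-pressure slowness sheet is not an ellipsoid at a dense set of points, these data determine the source positions and mechanisms, the density and all $21$ elastic moduli in Euclidean coordinates, except for one shear modulus in certain flat layers. For double-couple sources a single point of quasi-pressure anisotropy suffices, and Green's materials are the only further exception. Both exceptions are shown to occur. We assume no genericity, symmetry, analyticity or smallness, and we allow caustics, trapped rays and arbitrary degeneracy of the shear speeds. The coordinate gauge is removed by a rigidity theorem for a vector bundle on the projective plane.
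\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Prelude}

The most reliable part of a seismogram is its beginning. It is carried by the fastest wave, and nothing else has yet arrived to obscure it. We ask how much of an anisotropic planet can be read from these beginnings alone.

Arrival times determine a geometry, but only up to a change of coordinates, and they are blind to the density. Amplitudes contain more, but they are entangled with the unknown mechanism and history of each source. We show that anisotropy lets one disentangle them. The anisotropy may be arbitrarily weak, and its symmetry type may change from place to place. We also find the structures that the fastest wave cannot see.

\section{Introduction}

De Hoop, Ilmavirta, Lassas and V\'arilly-Alvarado \cite{dHILV} proved that a piece of one sheet of a generic slowness surface determines the whole surface. They deduced that it determines a generic stiffness tensor in two dimensions, and a generic orthorhombic or monoclinic tensor up to finitely many companions in three. These are statements about a single cotangent fiber. The goal behind them is to recover a stiffness tensor \emph{field} from observations of the fastest wave. We reach that goal for passive data, and replace genericity by explicit conditions.

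\subsection{The model}

\subsubsection{Elastic bodies}
Let $\Sym$ be the space of real symmetric $3\times3$ matrices, with inner product $E:E'$. Write $v\odot p=\frac12(v\otimes p+p\otimes v)$, and let $\eps(u)$ be the symmetrized gradient of $u$. A \defi{stiffness tensor} is a symmetric linear map $\Sym\to\Sym$.

A \defi{body} $(\Omega,\rho,\bc)$ consists of a bounded connected smooth domain $\Omega\subset\R^3$, a positive density $\rho$ and a positive definite stiffness tensor field $\bc$, both smooth on $\overline\Omega$. With $\ba=\rho^{-1}\bc$, the Christoffel matrix is given by $\Gamma(x,p)v=\ba(v\odot p)\,p$. The \defi{slowness polynomial} is $\det(\Gamma(x,p)-I)$.

\subsubsection{The fastest wave}
Let $F(x,p)^2$ be the largest eigenvalue of $\Gamma(x,p)$. We require that the fastest wave is never purely transverse:
\begin{itemize}
\item[(A1)] For $x\in\overline\Omega$ and $p\ne0$, no eigenvector belonging to $F(x,p)^2$ is orthogonal to $p$.
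\end{itemize}
This open condition holds for all isotropic materials. It forces the largest eigenvalue to be simple. Hence there is a unique unit eigenvector $q(x,p)$ with $q\cdot p>0$, the \defi{quasi-pressure (qP) polarization}. Both $F$ and $q$ are smooth, and real analytic in $p\neq0$.

Being a smooth maximum of positive definite quadratic forms in $p$, the function $F^2$ has positive definite Hessian in $p$. So the \defi{qP sheet} $S_x=\{p:F(x,p)=1\}$ is the unit cosphere of a reversible Finsler metric. Let $d$ be its distance function on $\overline\Omega$. Our second requirement is:
\begin{itemize}
\item[(A2)] The boundary is strictly convex for this metric: a geodesic tangent to $\partial\Omega$ leaves $\overline\Omega$ to second order.
\end{itemize}
A body satisfying (A1) and (A2) is \defi{admissible}.

\subsubsection{Sources and data}
An earthquake is a point source with a hypocenter $x$, a moment tensor $M$ and a time history $m(t)$. Its \defi{onset} is the germ of the displacement along the first arrival time, on an open patch $\Sigma\subset\partial\Omega$. A \defi{model} is an admissible body together with a sequence of earthquakes, its \defi{catalog}. A catalog is \defi{rich} in an open set $U$ if earthquakes with six or seven mechanisms in general position accumulate at each point of $U$. Precise definitions are in \S\ref{sec:model}.

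\subsection{Departure point}

Travel times from interior sources determine the qP metric up to isometry \cite{dHILS1}. Three difficulties remain. An isometry need not respect the Euclidean structure in which elasticity is formulated. Travel times do not involve $\rho$. Finally, the slowness polynomial is reducible for the materials most used in seismology, including every transversely isotropic one, so the qP sheet need not determine the other sheets.

\subsection{Algebraic goals}

The first motion that a source $M$ sends in the direction $p$ is proportional to $M:(q\odot p)$. Since $M$ is unknown, the data give the function $p\mapsto q(p)\odot p$ only up to a linear map of $p$ and an unrelated linear map of $\Sym$. Our first goal is to show that both maps come from a single similarity. The second is to find all stiffness tensors with given $F$ and $q$.

For $B\in\Sym$, define a stiffness tensor $\bH_B$ by
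\begin{equation}\label{eq:HB}
\bH_BE:E=-4\,B:\cof E .
\end{equation}
These tensors form the six-dimensional \defi{non-Cauchy} summand. It is complementary to the $15$-dimensional space of totally symmetric tensors \cite{IH}.

A unit vector $w$ is a \defi{sagittal axis} at $x$ if $w\cdot(q(x,p)\times p)=0$ for all $p\ne0$. The symmetry axis of a transversely isotropic material is an example.

\subsection{Main results}

Primes refer to the second of two models. Two models \defi{share the patch} $\Sigma\neq\emptyset$ if $\Omega$ and $\Omega'$ coincide near each point of $\Sigma$, and $(\rho,\bc)=(\rho',\bc')$ on $\Sigma$.

\begin{mainthm}[Uniqueness from onsets]\label{thm:A}
Suppose two models share the patch $\Sigma$ and have the same onsets there. Let the first catalog be rich in a connected open set $U\subset\Omega$ with $\Sigma\subset\overline U$. Assume one of the following.
\begin{enumerate}[leftmargin=*]
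\item\label{case:1} The points $x$ at which $S_x$ is not an ellipsoid are dense in $U$.
\item\label{case:2} Both catalogs consist of double couples, the first has scattered mechanisms in $U$, and $S_x$ is not a sphere for at least one $x\in U$.
\end{enumerate}
Then $U\subset\Omega'$. Every earthquake in $U$ has the same hypocenter, origin time and (up to sign) moment tensor in both models. Moreover
\[
\rho'=\rho\quad\text{and}\quad \bc'=\bc+\bH_B\qquad\text{in }U
\]
for a smooth field $B\colon U\to\Sym$.
\end{mainthm}

Thus no coordinate gauge survives, and at most six moduli are left. Let $U_a\subset U$ be the open set where $S_x$ is not a sphere. A \defi{chord} of $U$ is a connected component of the intersection of $U$ with a straight line.

\begin{mainthm}[The remaining six moduli]\label{thm:B}
In Theorem~\ref{thm:A}, $B$ vanishes at every point without a sagittal axis, and in particular wherever the slowness polynomial is irreducible. Furthermore $\bc'=\bc$ throughout $U$ unless one of the following occurs.
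\begin{itemize}
\item[(E1)] On some non-empty open subset of $U$ the qP sheet is a sphere, although one of the two media is not isotropic there.
\item[(E2)] Some chord of $U$ meets $U_a$, lies in $\overline{U_a}$, and has at each of its points a sagittal axis perpendicular to it.
\end{itemize}
\end{mainthm}

\begin{mainthm}[Both exceptions occur]\label{thm:C}
Let $(\Omega,\rho,\bc)$ be admissible. Suppose that it is homogeneous in $O\cap\Omega\neq\emptyset$, where either
\begin{enumerate}[leftmargin=*]
\item $O\subset\Omega$ is a ball, the material there is isotropic, and $\chi\in C_c^\infty(O)$; or
\item $O=\{a<x_3<b\}$ is a slab with $\overline O\cap\overline\Sigma=\emptyset$, the material there is transversely isotropic about $e_3$, and $\chi=\chi(x_3)$ has $\chi''\in C_c^\infty(a,b)$.
\end{enumerate}
If $B=\nabla^2\chi$ is small enough, then $(\Omega,\rho,\bc+\bH_B)$ is admissible, and every earthquake has the same onset on $\Sigma$ in the two bodies.
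\end{mainthm}

\begin{remarks}\
\begin{enumerate}[leftmargin=*]
\item Suppose the slowness polynomial is irreducible on a dense subset of $U$. Then case~(\ref{case:1}) applies, and all $22$ coefficients are determined. By \cite{dHILV}, irreducibility is generic among triclinic, among monoclinic and among orthorhombic tensors. The symmetry planes need not be known, and the competing model may be any admissible one.
\item Radial anisotropy, meaning transverse isotropy about the radial direction, never satisfies (E2). Indeed, a point of $U_a$ has at most one sagittal axis up to sign, and a line is perpendicular to the radial direction at no more than one point.
\item The medium outside $U$ is unknown, and the rays may pass through it. If $U=\Omega$ and the second catalog is dense in $\Omega'$, then the shape is determined too: $\Omega'=\Omega$.
\item The theorems need interior sources and amplitudes. They do not settle the problem of recovering $\bc$ from the Dirichlet-to-Neumann map. They neither use nor prove the conjecture in \cite{dHILV} that a generic slowness polynomial determines its tensor.
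\end{enumerate}
\end{remarks}

The proofs rest on two statements about a single fiber.

\begin{mainthm}[Rigidity of the first motion]\label{thm:D}
Let $\ba,\ba'$ be positive stiffness tensors satisfying \textup{(A1)}, with polarizations $q,q'$. Let $K,K'\in\Sym$ be both zero or both invertible. Suppose $L\in GL_3(\R)$ and a linear isomorphism $G\colon\Sym/\R K\to\Sym/\R K'$ satisfy
\begin{equation}\label{eq:firstmotion}
q'(Lp)\odot Lp\equiv G\bigl(q(p)\odot p\bigr)\pmod{K'}\qquad\text{for all }p\ne0 .
\end{equation}
Assume either that
\begin{enumerate}[leftmargin=*]
\item the qP sheet of $\ba$ is not an ellipsoid, or that
\item $K=K'=I$ and $G^{-T}$ maps a non-empty open set of double couples to double couples.
\end{enumerate}
Then $L$ is a multiple of an orthogonal matrix, and $G(E)\equiv\kappa LEL^T$ for some $\kappa\neq0$.
\end{mainthm}

\begin{mainthm}[Tensors invisible to qP plane waves]\label{thm:E}
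Let $\ba$ be positive and satisfy \textup{(A1)}. Let $\bH$ be a stiffness tensor with $\bH(q(p)\odot p)\,p=0$ for all $p\ne0$. Then $\bH=\bH_B$ for a unique $B\in\Sym$. If $B\neq0$, then either $q(p)\parallel p$ for all $p$, or $B=\mu\,w\otimes w$ with $w$ a sagittal axis.
\end{mainthm}

\subsection{Related results}

Recovering a geometry from sources with unknown origin times is the distance difference problem of Lassas and Saksala \cite{LS}; see also \cite{dHS,Iv,dHILS2}, and \cite{PS} for travel times on part of a strictly convex boundary. Our \S\ref{ss:times} adapts the arguments of these papers and of \cite{dHILS1}. Ilmavirta, Saksala, Tarikere and Uhlmann \cite{ISTU} determine a scalar wave speed from the unlabeled wave fields of point sources.

For active measurements in anisotropic elasticity, see \cite{dHNZ} on piecewise analytic media and \cite{dHUV} on transversely isotropic media under convexity conditions. Ilmavirta, Salo, Schl\"uter and Windisch \cite{ISSW} recover generic boundary values of $(\rho,\bc)$. Ilmavirta, Saksala and Schl\"uter \cite{ISS} show that travel times retain a diffeomorphism gauge in elliptically anisotropic planar media.

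Several ideas come from seismology. Cancelling unknown source and path factors by comparing recordings underlies relative moment tensor inversion \cite{Dahm}. Vavry\v cuk \cite{V1} retrieves the anisotropy of a homogeneous focal region from accurately known moment tensors. The ray expansion and its conservation law are classical \cite{Cerveny}. So is the insensitivity of qP waves to $c_{66}$ in flat transversely isotropic layers. Anisotropic materials with purely longitudinal waves in every direction go back to Green \cite{Green}.

\subsection{Outline}

In \S\ref{sec:case} we collect two elementary lemmas and examine three materials. The sources and data are defined in \S\ref{sec:model}. Theorems~\ref{thm:A}--\ref{thm:C} are proved in \S\ref{sec:IP}, and Theorems~\ref{thm:D} and~\ref{thm:E} in \S\ref{sec:AG}.

\section{Algebraic principles: a case study of three materials}\label{sec:case}

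In this section $x$ is fixed and (A1) holds.

\subsection{Strains of qP waves}

The matrix $v\odot p$ represents a product of two linear forms. It has rank at most two, and if it is non-zero it determines its factors up to order and scale. For real $v,p$ its eigenvalues are $\frac12(v\cdot p\pm|v||p|)$ and $0$, the last being the middle one.

\begin{lemma}\label{lem:span}
For $0\neq M\in\Sym$, the function $M:(q(p)\odot p)$ is non-zero on an open dense subset of the qP sheet. Consequently the matrices $q(p)\odot p$, with $p$ in any non-empty open piece of the sheet, span $\Sym$.
\end{lemma}

\begin{proof}
If $Mp=\mu p$ with $\mu\neq0$, the function equals $\mu\,q\cdot p\ne0$. It is analytic, and the sheet is connected.
\end{proof}

\begin{lemma}\label{lem:sphere}
If $q(p)\parallel p$ on a non-empty open set, then this holds for all $p$ and the qP sheet is a sphere.
\end{lemma}

\begin{proof}
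The first claim follows from analyticity. The quartic $p\cdot\Gamma(p)p=F^2|p|^2$ then has gradient $4\Gamma(p)p\parallel p$, so it is constant on the unit sphere.
\end{proof}

\subsection{An irreducible material}\label{ss:irr}
Suppose the slowness polynomial is irreducible. It then divides every polynomial that vanishes on the qP sheet, so no non-zero polynomial of degree less than six vanishes there. In particular the sheet is not an ellipsoid.

There is no sagittal axis either. On the sheet, $\cof(\Gamma(p)-I)$ is a multiple of $q\otimes q$. If $w$ were sagittal, then $\cof(\Gamma(p)-I)(w\times p)$ would vanish on the sheet. Its entries have degree at most five, so it would vanish identically. But its linear part is $w\times p$.

\subsection{A transversely isotropic material}
If the axis is $e_3$, then $e_3\times p$ is a shear polarization, so $e_3$ is sagittal. Adding $\bH_B$ with $B=\mu\,e_3\otimes e_3$ raises $c_{66}$ by $\mu$ and lowers $c_{12}$ by $2\mu$. For small $\mu$ it changes neither $F$ nor $q$. No argument in a single fiber can detect this perturbation. Theorem~\ref{thm:B} detects it through the way the axis turns from point to point.

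\subsection{An elliptical material}
For $N\in\Sym$ near $I$, the tensor $\ba_NE=(N:E)N+2E-(\tr E)I$ is positive, and $\Gamma(p)=Np\otimes Np+|p|^2I$. Its qP sheet is an ellipsoid and $q\parallel Np$. Equation \eqref{eq:firstmotion} holds with
\[
\ba=\ba_I,\quad \ba'=\ba_N,\quad L=N^{-1},\quad K=K'=0,\quad G(E)=\tfrac12(EL+LE).
\]
Thus ellipsoids must be excluded in the first case of Theorem~\ref{thm:D}.

\section{The earthquake model}\label{sec:model}

\subsection{Earthquakes}
An \defi{earthquake} is a triple $(x,M,m)$. Here $x\in\Omega$, $M\in\Sym$ has $|M|=1$, and $m\not\equiv0$ is a smooth function of time, bounded together with each derivative, whose support is bounded below. The \defi{origin time} is $t_0=\inf\supp m$. The displacement solves
\begin{equation}\label{eq:wave}
\rho\,\partial_t^2u-\dv\bigl(\bc\,\eps(u)\bigr)=-m(t)\dv(M\delta_x),\qquad
\bc\,\eps(u)\nu|_{\partial\Omega}=0,\qquad u|_{t<t_0}=0 .
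\end{equation}
Away from $x$ it is smooth and grows at most polynomially in time.

\subsection{Catalogs}
A \defi{source type} is a smooth field $K\colon\Omega\to\Sym$ which is either identically zero or everywhere invertible. A \defi{catalog} of type $K$ is a sequence of earthquakes $(x_j,M_j,m_j)$ with $M_j\in K(x_j)^\perp$. There are three main examples.
\begin{itemize}[leftmargin=*]
\item $K=0$ allows arbitrary moment tensors.
\item $K=I$ allows the trace-free ones. These include the \defi{double couples}, the matrices $M\ne0$ with $\tr M=\det M=0$. A catalog of double couples is understood to have this type.
\item $K=\bc^{-1}I$, when invertible, allows shear faults in anisotropic rock. Their moment tensors are multiples of $\bc(n\odot b)$, where the slip $b$ is orthogonal to the fault normal $n$ \cite{V2}.
\end{itemize}
When two models are compared, $K$ and $K'$ are assumed both zero or both invertible. They are otherwise unknown.

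\begin{definition}
Let $\calL_x$ be the set of $M$ such that $(x,M)$ is in the closure of $\{(x_j,M_j)\}$, and let $N=\dim K(x)^\perp\in\{5,6\}$. The catalog is \defi{rich} in $U$ if, for each $x\in U$, the set $\calL_x$ contains $N+1$ tensors any $N$ of which are linearly independent. A catalog of double couples has \defi{scattered mechanisms} in $U$ if each such $\calL_x$ has non-empty interior in the set of unit double couples.
\end{definition}

\subsection{Data}
The \defi{seismogram} of an earthquake is $W=u|_{\R\times\Sigma}$, and its \defi{first arrival time} is $T(z)=\inf\{t:(t,z)\in\supp W\}$. Two models have the \defi{same onsets} if, for every $j$, we have $T_j=T_j'$ and $W_j=W_j'$ in some neighborhood of the graph of $T_j$. The neighborhood may depend on $j$.

\section{Inverse problems proofs}\label{sec:IP}

\subsection{Shortest rays}

We use the standard consequences of strict convexity; cf.\ \cite{BCGS}. Any two points of $\overline\Omega$ are joined by a shortest path. Every shortest path is a geodesic that meets $\partial\Omega$ at most at its endpoints, and transversally there.

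If $y\neq z$, then $d(y,\cdot)$ is touched from above at $z$ by a smooth function. One may take $d(y,y_1)+d(y_1,\cdot)$, with $y_1$ close to $z$ on any shortest path from $y$.

Call $z\in\Sigma$ \defi{regular} for $x\in\Omega$ if the shortest path between them is unique and its endpoints are not conjugate. Then $d$ is smooth near $(x,z)$, and $z\mapsto\nabla_xd(x,z)$ is a local diffeomorphism into $S_x$.

\begin{lemma}\label{lem:regular}
The points regular for $x\in\Omega$ form an open subset of $\Sigma$ of full measure. If $x,y\in\overline\Omega$ and $d(x,\cdot)-d(y,\cdot)$ is constant on $\Sigma$, then $x=y$.
\end{lemma}

\begin{proof}
The Lipschitz function $d(x,\cdot)|_\Sigma$ is differentiable at almost every $z$. By the upper barrier, its differential is the tangential part of the arrival covector of every shortest path. Only one point of $S_z$ with this tangential part has outward velocity, so the path is unique. Conjugate endpoints are critical values of the smooth map from non-trapped directions at $x$ to exit points, and have measure zero by Sard's theorem. Openness is clear.

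For the second claim, the paths from $x$ and from $y$ reach almost every $z$ with the same covector, so one contains the other. If $x\ne y$, the constant is non-zero, say positive. Then $y$ lies on the shortest path from $x$ to $z$ for almost every $z$. Fix a shortest path from $x$ to $y$. Following it by the path from $y$ to $z$ gives a shortest path, hence a geodesic. So all these $z$ are the exit point of one geodesic, which is absurd.
\end{proof}

\subsection{Probing the interior}

For $s\geq1$ and a smooth traction $f$ supported in $\Sigma$, let $u^f$ solve
\[
P_su:=s^2\rho u-\dv\bigl(\bc\,\eps(u)\bigr)=0,\qquad \bc\,\eps(u)\nu=f .
\]
Let a hat denote the Laplace transform in time. Green's formula applied to \eqref{eq:wave} gives
\begin{equation}\label{eq:recip}
\int_\Sigma\widehat W(s,z)\cdot f(z)\,dS=\widehat m(s)\;M:\eps(u^f)(x).
\end{equation}
We need $u^f$ as $s\to+\infty$. For real $s$ the shear waves are exponentially smaller than the qP wave, which is why their degeneracies do no harm.

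\begin{lemma}\label{lem:agmon}
Let $\phi$ be $1$-Lipschitz for $d$. If $P_su=g$ and $\bc\,\eps(u)\nu=f$, then
\[
\|e^{s\phi}u\|_{L^2(\Omega)}\le C\bigl(\|e^{s\phi}g\|_{L^2(\Omega)}+\|e^{s\phi}f\|_{L^2(\partial\Omega)}\bigr)
\]
with $C$ independent of $s\ge1$.
\end{lemma}

\begin{proof}
Put $w=e^{(s-1)\phi}u$ and test the equation with $e^{(s-1)\phi}w$. The cross terms cancel by the symmetry of $\bc$, leaving
\[
\int_\Omega\bc\,\eps(w):\eps(w)+\rho\bigl(s^2I-(s-1)^2\Gamma(\nabla\phi)\bigr)w\cdot w
=\int_\Omega e^{(s-1)\phi}g\cdot w+\int_{\partial\Omega}e^{(s-1)\phi}f\cdot w .
\]
Since $\Gamma(\nabla\phi)\le I$, Korn's inequality bounds the left side below by a multiple of $\|w\|_{H^1}^2$. The trace theorem finishes the proof.
\end{proof}

Let $z_0$ be regular for $x_0\in\Omega$, and let $V\subset\Sigma$ be a small compact neighborhood of $z_0$. A \defi{probe} aimed at $x_0$ is a traction
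\[
f=s\,e^{-s\varphi}a,\qquad \varphi(z)=|z-z_0|^2-d(x_0,z),\qquad a\in C_c^\infty(\operatorname{int}V;\R^3).
\]
Its phase is $\psi(x)=\min_{z\in V}(\varphi(z)+d(x,z))$. Near $x_0$ the minimum is attained at a unique point $z(x)$. We set $\tau(x)=d(x,z(x))$. Note that $\psi(x_0)=0$ and $\nabla\psi(x_0)=\nabla_xd(x_0,z_0)$.

\begin{proposition}\label{prop:probe}
In a neighborhood of $x_0$, the phase $\psi$ is smooth, $(z,\tau)$ are coordinates, and
\[
e^{s\psi}u^f\sim\sum_{k\ge0}s^{-k}u_k\quad\text{in }C^\infty,\qquad u_0=\alpha\,q(x,\nabla\psi).
\]
The series $e^{-s\psi}\sum s^{-k}u_k$ solves $P_su=0$ formally. Moreover
\begin{equation}\label{eq:flux}
\rho\,\alpha^2\,dx=\bigl(r(z)\cdot a(z)\bigr)^2\,dS(z)\,d\tau ,
\end{equation}
where the vector $r(z)\ne0$ depends only on $\rho(z)$, $\bc(z)$, $\nu(z)$ and $d\varphi(z)$.
\end{proposition}

\begin{proof}
\emph{The phase.} Let $\ell$ be the shortest path from $z_0$ to $x_0$. It is the only minimizer of the free endpoint problem defining $\psi(x_0)$, and the minimum is non-degenerate. By Jacobi's theory, the geodesics leaving $\partial\Omega$ with tangential covector $d\varphi$ have no focal point on $\ell$. They therefore foliate a tube around $\ell$ reaching slightly past $x_0$. Minimizers for endpoints near $\ell$ converge to subarcs of $\ell$, so they belong to this field. Hence in a thinner tube $\psi$ is smooth, $F(x,\nabla\psi)=1$, and $\psi=\varphi$ on $\partial\Omega$. Uniqueness of the minimizer also gives
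\begin{equation}\label{eq:strict}
\psi(y)+d(y,x_0)>0\qquad\text{for }y\in\overline\Omega\setminus\ell .
\end{equation}

\emph{The interior series.} Write $p=\nabla\psi$. The formal equations are
\[
\rho(\Gamma(p)-I)u_k=\dv\bigl(\bc(p\odot u_{k-1})\bigr)+\bc\,\eps(u_{k-1})p-\dv\bigl(\bc\,\eps(u_{k-2})\bigr).
\]
The kernel of $\Gamma(p)-I$ is $\R q$. So the $k$th equation fixes the part of $u_k$ orthogonal to $q$. Solvability of the next one is a linear transport equation for $q\cdot u_k$ along the rays, with a free initial value on $\partial\Omega$. For $k=0$, multiplication by $\alpha$ turns it into
\begin{equation}\label{eq:transport}
\dv(\rho\,\alpha^2\nabla_pF)=0 .
\end{equation}

\emph{The boundary layer.} Let $n=-\nu$ and $x=z+yn(z)$. We add terms $e^{-s\psi}s^{-k}w_k(z,sy)$, with $w_k(z,Y)$ exponentially decaying in $Y$. The model equation is
\begin{equation}\label{eq:ode}
\bigl(\Gamma(z,p-n\partial_Y)-I\bigr)w=0 .
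\end{equation}
Its exponents $e^{-\mu Y}$ are given by the six roots of $\det(\Gamma(p+\mu n)-I)$.

Since $n\cdot\nabla_pF>0$, the point $p_*=p-\delta n$ has $\Gamma(p_*)<I$ for small $\delta>0$. Each of the three ordered eigenvalues of $\Gamma(p+\mu n)$ tends to infinity as $\mu\to\pm\infty$, so it equals $1$ somewhere on each side of $-\delta$. This accounts for all six roots. Three are less than $-\delta$, one is $0$, and two are positive. The decaying solutions of \eqref{eq:ode} thus form a smooth bundle of rank two over $z$. Together with the constant solution $q$ they span a space $Z$ of dimension three.

The traction at $Y=0$ is injective on $Z$. Indeed, if $w\in Z$ has zero traction, then integration by parts gives, for $\tilde w=e^{-\delta Y}w$,
\[
\int_0^\infty \bc(n\odot\tilde w'):(n\odot\tilde w')+\rho\,(I-\Gamma(p_*))\tilde w\cdot\tilde w\;dY=0,
\]
so $w=0$.

Now expand the coefficients in $y=Y/s$. At step $k$ we must solve \eqref{eq:ode} with an exponentially decaying right side. Variation of constants gives a decaying solution, smooth in $z$. We then match the prescribed traction by adding an element of $Z$, whose $q$-component is the initial value for $q\cdot u_k$. At step zero this makes $\alpha(z)$ a non-zero linear functional of $a(z)$, depending only on the quantities listed. By \eqref{eq:transport} the measure $\rho\alpha^2dx$ is invariant along the rays, which gives \eqref{eq:flux}.

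\emph{The remainder.} Truncate both series at a high order. Cut the layer off away from the boundary, and cut the sum off outside the tube. The errors in the equation and in the traction are of two kinds.

The first kind is $O(s^{-J}e^{-s\psi})$, with $J$ as large as we like. For it we use Lemma~\ref{lem:agmon} with $\phi=\psi$. The second is $O(s^2e^{-s\psi})$ and is supported in a compact set disjoint from $\ell$; here we use $\varphi\ge\psi$ on $V$. By \eqref{eq:strict}, the weight $\phi=\delta-d(\cdot,x_0)$ is at most $\psi$ on that set for small $\delta>0$, while $\phi\geq\psi+\delta/2$ near $x_0$. So the second kind contributes an exponentially small relative error near $x_0$. Interior elliptic estimates convert these $L^2$ bounds into $C^k$ bounds at the cost of a fixed power of $s$.
\end{proof}

We say that the probe \defi{covers} the points of this neighborhood. It has a formal strain
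\[
E^f(x)=-s^{-1}e^{s\psi}\eps(u^f)=E_0+s^{-1}E_1+\cdots,\qquad E_0=\alpha\,q\odot p .
\]
As $z_0$ varies, the covectors $p$ of the probes aimed at $x$ fill an open piece of $S_x$, and we can always arrange $\alpha(x)\ne0$. By Lemma~\ref{lem:span}, the matrices $E_0(x)$ span $\Sym$.

We shall use the classical formula
\begin{equation}\label{eq:titch}
\limsup_{s\to+\infty}s^{-1}\log|\widehat m(s)|=-t_0,
\end{equation}
a consequence of the Phragm\'en--Lindel\"of and Paley--Wiener theorems \cite{Boas}.

\begin{lemma}\label{lem:arrival}
Every earthquake has first arrival time $T(z)=t_0+d(x,z)$.
\end{lemma}

\begin{proof}
The energy flux satisfies $2|\bc\,\eps(u):(u_t\odot p)|\le F(x,p)\,(\bc\,\eps(u):\eps(u)+\rho|u_t|^2)$. Finite speed of propagation therefore gives $T\ge t_0+d(x,\cdot)$.

The set where the inequality is strict is open. If it is not empty, Lemmas~\ref{lem:span} and~\ref{lem:regular} give a probe supported in it and aimed at $x$, with $M:E_0(x)\neq0$. The left side of \eqref{eq:recip} is then $O(e^{-s(t_0+\delta)})$ for some $\delta>0$. By Proposition~\ref{prop:probe} so is $\widehat m(s)$, contradicting \eqref{eq:titch}.
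\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

\subsubsection{Arrival times give an isometry}\label{ss:times}
By Lemma~\ref{lem:arrival}, $t_j+d(x_j,z)=t_j'+d'(x_j',z)$ on $\Sigma$. The hypocenters are dense in $U$. By compactness, for each $x\in\overline U$ there are $\Phi(x)\in\overline{\Omega'}$ and $\theta(x)\in\R$ with
\begin{equation}\label{eq:dist}
d'(\Phi(x),z)=d(x,z)+\theta(x)\qquad(z\in\Sigma).
\end{equation}
By Lemma~\ref{lem:regular}, $\Phi$ is well defined and injective, and $\Phi(x_j)=x_j'$ when $x_j\in U$. Its graph is closed, so $\Phi$ and $\theta$ are continuous. By invariance of domain, $\Phi(U)$ is an open subset of $\Omega'$.

For $x\in U$, choose $z_0,\dots,z_3$ regular for both $x$ and $\Phi(x)$, with the covectors $\nabla d'(\Phi(x),z_i)$ affinely independent. This is possible because no open piece of $S'_{\Phi(x)}$ is planar. The functions $d'(\cdot,z_i)-d'(\cdot,z_0)$ are coordinates near $\Phi(x)$, and by \eqref{eq:dist} they pull back to smooth functions. Hence $\Phi$ and $\theta$ are smooth in $U$. The same argument applies to $\Phi^{-1}$.

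Differentiating \eqref{eq:dist} shows that $D\Phi^TS'_{\Phi(x)}$ and $S_x+\nabla\theta$ share an open piece. They are compact connected analytic surfaces, so they coincide. Comparing their centers of symmetry gives $\nabla\theta=0$.

Let $z_1\in\Sigma\subset\overline U$. By \eqref{eq:dist}, $d'(\Phi(z_1),z)\ge d'(\Phi(z_1),z_1)+c|z-z_1|$ on $\Sigma$ with $c>0$. This rules out a smooth upper barrier at $z_1$, so $\Phi(z_1)=z_1$ and $\theta(z_1)=0$. Therefore
\[
\theta\equiv0,\qquad \Phi|_\Sigma=\mathrm{id},\qquad t_j'=t_j\ \text{ for }x_j\in U .
\]

From now on we use only probes whose center $z_0$ is regular in both models. The same traction is then a probe in both, and $\Phi$ preserves $\psi$, $z$ and $\tau$. The models share $\Sigma$, so $r'=r$. Thus \eqref{eq:flux} gives
\begin{equation}\label{eq:energy}
(\rho'\alpha'^2)\circ\Phi\;|\det D\Phi|=\rho\,\alpha^2 .
\end{equation}
In particular, at a given point $|\alpha'/\alpha|$ does not depend on the probe.

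\subsubsection{Eliminating the sources}
Primed fields are evaluated at $\Phi(x)$. Let the probes $f$ and $g$ cover $x_j\in U$. Over their supports, $W_j=W_j'$ for $t<t_j+d(x_j,z)+\delta$, with some $\delta>0$. Insert this in \eqref{eq:recip} and use $\varphi+d(x_j,\cdot)\ge\psi(x_j)$. For the exact rescaled strains we get
\[
\widehat m_j\,M_j:E^f-\widehat m_j'\,M_j':E'^f=O(e^{-s(t_j+\delta)}),
\]
and likewise for $g$. Eliminate $\widehat m_j'$. By \eqref{eq:titch}, the expression
\begin{equation}\label{eq:minor}
(M:E^f)(M':E'^g)-(M:E^g)(M':E'^f)
\end{equation}
is exponentially small along a sequence $s\to\infty$ when $(x,M,M')=(x_j,M_j,M_j')$. It has an asymptotic expansion, so it vanishes in the ring $\R[[s^{-1}]]$. From here on all strains are formal series.

The coefficients of \eqref{eq:minor} are continuous in $(x,M,M')$. Passing to a subsequence, each $M\in\calL_x$ has a unit partner $M'\in K'(\Phi(x))^\perp$ for which \eqref{eq:minor} vanishes for all probes covering $x$. Some $M:E^f$ and some $M':E'^g$ have non-zero constant term. Hence there is a unit $\lambda\in\R[[s^{-1}]]$ with
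\begin{equation}\label{eq:partner}
M':E'^f=\lambda\,M:E^f\qquad\text{for all probes covering }x .
\end{equation}

Take $M_0,\dots,M_N\in\calL_x$ as in the definition of richness, so that $M_0=\sum_{i\ge1}a_iM_i$ with all $a_i\ne0$. Since the $E_0$ span $\Sym$, the functions $f\mapsto M_i:E^f$ with $i\ge1$ are independent over $\R[[s^{-1}]]$. So the partners $M_1',\dots,M_N'$ form a basis of $K'^\perp$. Write $M_0'=\sum a_i'M_i'$. Then \eqref{eq:partner} gives $a_i'\lambda_i=a_i\lambda_0$, and every $\lambda_i$ is a real multiple of $\lambda_0$. Consequently there is a real isomorphism $G\colon\Sym/\R K\to\Sym/\R K'$ such that
\begin{equation}\label{eq:G}
E'^f\equiv\lambda_0\,G(E^f)\pmod{K'}\qquad\text{for all probes covering }x .
\end{equation}
Comparing with \eqref{eq:partner}, we see that $G^{-T}$ sends every $M\in\calL_x$ to a multiple of its partner.

\subsubsection{The isometry is the identity}
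Put $L=D\Phi(x)^{-T}$. The constant term of \eqref{eq:G} reads
\[
\alpha'\,q'(Lp)\odot Lp\equiv\text{const}\cdot\alpha\,G(q(p)\odot p).
\]
By \eqref{eq:energy}, $\alpha'/\alpha$ takes at most two values. After rescaling $G$, we obtain \eqref{eq:firstmotion} on an open set of $p$, and then for all $p$ by analyticity.

Theorem~\ref{thm:D} applies at a dense set of points in case~(\ref{case:1}), and at every point in case~(\ref{case:2}). So $\Phi$ is conformal. By Liouville's theorem it is a M\"obius transformation. It fixes the surface $\Sigma$ pointwise, so it is the identity or the reflection in a sphere or plane containing $\Sigma$. A reflection would exchange the two sides of $\Sigma$. Hence $\Phi=\mathrm{id}$, which gives $U\subset\Omega'$ and $x_j'=x_j$.

Theorem~\ref{thm:D} now says that $\R K'=\R K$ and that $G$ is scalar, on a dense set. There we have
\begin{equation}\label{eq:gamma}
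E'^f\equiv\gamma\,E^f\pmod K,\qquad \gamma=\sum_{k\ge0}s^{-k}\gamma_k(x).
\end{equation}
Locally $\gamma=(M:E'^f)/(M:E^f)$ for a suitable probe and a smooth section $M$ of $K^\perp$. So the $\gamma_k$ extend smoothly, and \eqref{eq:gamma} holds in all of $U$. Together with \eqref{eq:partner} it gives $M_j'=\pm M_j$.

\subsubsection{The factor $\gamma$ is constant}
Let $\pi_p$ be the projection of $\Sym$ onto its quotient by $\R K+\R^3\odot p$. The map $v\mapsto v\odot p$ is injective modulo $K$, because $K$ is zero or has rank three. This has the following consequence for a formal field $w=e^{-s\psi}\sum s^{-k}w_k$ on an open set:
\begin{equation}\label{eq:principle}
e^{s\psi}\eps(w)\equiv s^{-k}Y+O(s^{-k-1})\pmod K
\quad\Longrightarrow\quad w_0=\dots=w_k=0\ \text{ and }\ \pi_pY=0 .
\end{equation}
Indeed, the coefficients $w_0,\dots,w_k$ vanish one after another, and then $Y\equiv-w_{k+1}\odot p$.

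Let $u,u'$ be the formal solutions of a probe, and put $w=u'-\gamma u$. By \eqref{eq:gamma},
\begin{equation}\label{eq:w}
\eps(w)\equiv-\nabla\gamma\odot u\pmod K .
\end{equation}
Suppose inductively that $\gamma_0,\dots,\gamma_{k-1}$ are constant, and let $b=\nabla\gamma_k$. By \eqref{eq:principle}, at each point $b\odot q=v\odot p+\sigma K$ for an open set of $p$, with $v$ and $\sigma$ depending on $p$.

Suppose $b(x)\ne0$. Evaluating these quadratic forms on $b\times p$ gives $\sigma\,K(b\times p)\cdot(b\times p)=0$. An invertible form in three variables does not vanish on a plane, so $\sigma K=0$ for generic $p$. Then $b\odot q=v\odot p$ forces $q\parallel p$. By Lemma~\ref{lem:sphere}, $S_x$ is a sphere. Thus $b=0$ on $U_a$. In case~(\ref{case:1}) this gives $b\equiv0$.

In case~(\ref{case:2}) we have $K=I$ and $U_a\neq\emptyset$, and we go one order further. On the open set $\{b\ne0\}$ we know that $q=p/|p|$. Put $\beta=\alpha/|\nabla\psi|$ and $h=-s^{-1}e^{-s\psi}\beta$. On that set $u-\nabla h=s^{-1}e^{-s\psi}(u_1+\nabla\beta+\cdots)$, so \eqref{eq:w} yields
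\[
\eps(w+h\nabla\gamma)\equiv h\nabla^2\gamma-\nabla\gamma\odot(u-\nabla h)
=-s^{-k-1}e^{-s\psi}\bigl(\beta\,\eps(b)+b\odot(u_1+\nabla\beta)+\cdots\bigr).
\]
By \eqref{eq:principle}, $\beta\,\pi_p\eps(b)=-\pi_p\bigl(b\odot(u_1+\nabla\beta)\bigr)$ there.

A matrix lies in $\ker\pi_p$ exactly when its quadratic form is a multiple of the Euclidean one on $p^\perp$. If this holds for an open set of $p$, the matrix is scalar. So finitely many probes aimed at any given point of $U$ give, near that point,
\begin{equation}\label{eq:ineq}
|\dev\eps(b)|\le C|b|,
\end{equation}
where $\dev$ denotes the trace-free part. This holds first on $\{b\ne0\}$, then on its closure by continuity, and trivially elsewhere.

The symbol $v\mapsto\dev(v\odot\zeta)$ is injective for every \emph{complex} $\zeta\ne0$. Hence, if $\nabla\phi\neq0$, the operator $e^{t\phi}\dev\eps\,e^{-t\phi}$ is elliptic with parameter $t$. G\aa rding's inequality gives
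\[
t\,\|e^{t\phi}v\|_{L^2}\le C\|e^{t\phi}\dev\eps(v)\|_{L^2}
\]
for large $t$ and for $v$ supported in a fixed compact set. Suppose $b$ vanishes near $x_1$. Apply the estimate with $\phi=-|x-x_1|^2$ to $b$ times a radial cutoff, absorb the term \eqref{eq:ineq}, and let $t\to\infty$. It follows that $b$ vanishes on every ball about $x_1$ contained in $U$. Since $U$ is connected, $b\equiv0$. This completes the induction.

\subsubsection{Conclusion}
Now $\eps(w)\equiv0$, so $w=0$ by \eqref{eq:principle}. That is, $u'=\gamma u$ with $\gamma$ constant. Equation \eqref{eq:energy} gives $\rho=\gamma_0^2\rho'$ in $U$. Approaching $\Sigma$ we find $\gamma_0^2=1$, so $\rho'=\rho$.

Thus $u$ formally solves the equations of both media, and $\bH=\bc'-\bc$ satisfies $\dv(\bH\eps(u))=0$. The first two orders of this equation are
\begin{equation}\label{eq:H}
(\bH E_0)\,p=0,\qquad \dv(\bH E_0)=(\bH E_1)\,p .
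\end{equation}
By analyticity, the first gives $\bH(q\odot p)p=0$ for all $p$. Theorem~\ref{thm:E} shows that $\bH=\bH_B$. \qed

\subsection{Proof of Theorem~\ref{thm:B}}

If $q\parallel p$ for all $p$, then every unit vector is sagittal. So the first assertion follows from Theorem~\ref{thm:E} and \S\ref{ss:irr}. By Theorem~\ref{thm:E} and Lemma~\ref{lem:sphere}, $B$ has rank at most one on $U_a$, and hence on $U\cap\overline{U_a}$.

\emph{A differential inequality.} Since the $E_0$ span $\Sym$, the second equation in \eqref{eq:H} gives $|\sum_j\partial_jH_{ijkl}|\le C|B|$ locally in $U$. With summation over repeated indices,
\[
(\bH_B)_{ijkl}=-(\epsilon_{ikm}\epsilon_{jln}+\epsilon_{ilm}\epsilon_{jkn})B_{mn}.
\]
So $\partial_jH_{ijkl}v_kv_l=\pm2\,(v\times Qv)_i$, where $Q=\curl B$ is taken row by row. If $v\times Qv=0$ for all $v$, then $Q$ is scalar. But $Q$ is trace-free because $B$ is symmetric. Therefore
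\begin{equation}\label{eq:curl}
|\curl B|\le C|B|\qquad\text{locally in }U .
\end{equation}

\emph{Isotropic regions.} Assume (E1) fails. Then both media are isotropic on $U\setminus\overline{U_a}$. There $B=\mu I$, and \eqref{eq:curl} reads $|\nabla\mu|\le C|\mu|$. On the boundary of this set in $U$, the matrix $B$ is scalar and of rank at most one, hence zero. As $U_a\ne\emptyset$ and $U$ is connected, Gr\"onwall's inequality gives $B=0$ on $U\setminus\overline{U_a}$.

\emph{Straight lines.} Suppose $B\not\equiv0$. Then $B(x)\ne0$ for some $x\in U_a$. On $\{B\neq0\}$ we can write locally $B=\mu\,w\otimes w$, with $w$ a smooth sagittal axis.

The form $\bH_BE:E$ is $-4\mu$ times the determinant of $E$ restricted to $w^\perp$. Hence $(\bH_BE)w=0$ for every $E$, and $\bH_BE=0$ only if this restriction vanishes. Multiplying the second equation in \eqref{eq:H} by $w$ gives $\bH_BE_0:\eps(w)=0$. So $\bH_B\eps(w)=0$, that is,
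\[
v\cdot\partial_vw=0\qquad\text{whenever }v\perp w .
\]
Fix $0\neq v\perp w(x)$. Along the line $x+tv$, the function $g=v\cdot w$ then satisfies $|g'|\le C|g|$. So $v\perp w$ along the line for as long as $B\neq0$.

It remains to show that $B$ has no zero on this chord of $U$, for then (E2) holds. Suppose there is one. Replacing $v$ by $-v$ if necessary, let the first zero be at $t_*>0$. Extend $v$ to a vector field near $x$ that is orthogonal to $w$, and let $D$ be its Jacobian at $x$. The row $w^TD$ is prescribed, while the other two rows are at our disposal. If $w^T(I+t_*D)\neq0$, choose them so that $I+t_*D$ is invertible. Otherwise choose $D=-t_*^{-1}I$.

For $0\le t<t_*$ and $y$ close to $x$, we have $B(y+tv(y))\,v(y)=0$. Differentiate in $y$ in a direction $\eta$, and put $J=(I+tD)\eta$. This gives $(\partial_JB)v+B\dot J=0$, so
\[
\frac{d}{dt}(BJ)=(\partial_vB)J-(\partial_JB)v .
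\]
By \eqref{eq:curl}, the matrix $A(t)=B(x+tv)(I+tD)$ satisfies $|\dot A|\le C|B|\,|I+tD|$. For either choice of $D$, the right side is at most $C'|A|$ near $t_*$. Since $A(t_*)=0$, Gr\"onwall's inequality shows that $A$, and hence $B$, vanishes just before $t_*$. This is a contradiction. \qed

\subsection{Proof of Theorem~\ref{thm:C}}

The symmetric part of $\cof\nabla u$ is $\cof\eps(u)+\frac14\curl u\otimes\curl u$. Since $B$ is a Hessian, Piola's identity gives $\int B:\cof\nabla u=0$ for compactly supported $u$. Hence
\begin{equation}\label{eq:null}
\dv\bigl(\bH_B\eps(u)\bigr)=-\curl(B\curl u).
\end{equation}
In both cases $B(q\times p)=0$. So for small $B$, the tensor $\bc'=\bc+\bH_B$ is positive and has the same $F$ and $q$ as $\bc$. The new body is admissible, and $d'=d$.

Fix an earthquake, with displacements $u$ and $u'$, and put $w=u'-u$. Call $\{t=t_0+d(x,\cdot)\}$ the front. Let $\omega=\curl u$ in the first case, and $\omega=e_3\cdot\curl u$ in the second. Then \eqref{eq:null} involves $u$ only through $\omega$. In $O\cap\Omega\setminus\{x\}$ we have
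\[
\rho\,\partial_t^2\omega=c_{66}(\partial_1^2+\partial_2^2)\omega+c_{44}\partial_3^2\omega,
\]
where $c_{66}=c_{44}$ in the first case. This equation is strictly slower than the qP wave, and $\omega$ vanishes ahead of the front. By its domain of dependence, $\omega$ vanishes near every point of the front over $O\cap\Omega\setminus\{x\}$.

For a short time, $w$ is supported in a cone $t-t_0\ge(1+\kappa)\,d(x,\cdot)$ with $\kappa>0$. If $x\notin O$, this is because $w=0$ for a short time. If $x\in O$, we may compute in all of $\R^3$ with a homogeneous background. In the first case $w$ is the solution of
\[
\rho\,\partial_t^2w+\curl\bigl((c_{44}I+B)\curl w\bigr)=-\curl(B\omega).
\]
In the second, $w=\curl(ge_3)$, where
\[
\rho\,\partial_t^2g-(c_{66}+\chi'')(\partial_1^2+\partial_2^2)g-c_{44}\partial_3^2g=-\chi''\omega .
\]
Both equations propagate at shear speeds, and $\omega$ is supported in the shear cone. This proves the claim.

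Multiply $w$ by a function of time that rises from $0$ to $1$ within this short interval and vanishes near $t_0$. The product solves the primed problem with three sources: the commutator with the cutoff, the force \eqref{eq:null}, and a traction over $\partial\Omega\cap\supp B$. Their supports lie on or behind the front, and meet it only over $\partial\Omega\cap\supp B$. No shortest path from $x$ to a point $z\in\Sigma$ passes through that set. By finite speed of propagation and compactness, $w=0$ near $(T(z),z)$. \qed

\section{The algebraic geometry of the first motion}\label{sec:AG}

\subsection{A vector bundle on the plane}

Let $K\in\Sym$ be zero or invertible, and let $V=(\Sym/\R K)\otimes\C$. The map $v\mapsto v\odot p$ from $\C^3$ to $V$ is injective for every complex $p\neq0$. It defines an exact sequence of vector bundles on $\PP^2_\C$,
\begin{equation}\label{eq:ses}
0\longrightarrow\calO(-1)^3\longrightarrow V\otimes\calO\longrightarrow\calE\longrightarrow0 .
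\end{equation}
The fiber of $\calE$ at $p$ consists of strains modulo those of plane waves with slowness $p$. Line bundles on $\PP^2$ have no first cohomology \cite[III.5.1]{Hartshorne}, so
\begin{equation}\label{eq:sections}
H^0(\calE)=V,\qquad H^0(\calE(j))=0\quad\text{for }j<0 .
\end{equation}

\begin{proposition}\label{prop:scalar}
Let $\ba$ be positive and satisfy \textup{(A1)}, and suppose that its qP sheet is not an ellipsoid. Let $G\colon\Sym\to\Sym/\R K$ be linear, with $G(q(p)\odot p)\in\R^3\odot p$ modulo $K$ for all real $p\ne0$. Then $G$ is a multiple of the quotient map.
\end{proposition}

\begin{proof}
The map $v\mapsto G(v\odot p)$ induces a morphism $T\colon\calO(-1)^3\to\calE$ defined over $\R$. It kills $q(p)$ at real points, so its generic rank is at most two.

\emph{Rank two.} The kernel is then generically spanned by a real polynomial vector, which must be parallel to $q$. So $F^2$ is a rational function of $p$. It is a root of the monic characteristic polynomial of $\Gamma(p)$, hence a polynomial, necessarily quadratic. The sheet is then an ellipsoid, contrary to assumption.

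\emph{Rank one.} The generic kernel is $\{v:n(p)\cdot v=0\}$, where $n$ is a real homogeneous polynomial vector of some degree $k$, with coprime entries. We have $n(p)\cdot q(p)=0$ for all real $p\neq 0$. Away from the finitely many zeros of $n$ in $\PP^2$, the morphism $T$ factors through the surjection $n\colon\calO(-1)^3\to\calO(k-1)$. This gives a non-zero section $X$ of $\calE(1-k)$, which extends over those points by Hartogs' theorem. By \eqref{eq:sections}, $k\le1$.

If $k=0$, taking $p=n$ contradicts (A1). So $n(p)=Np$ for a real matrix $N\neq0$, and $X\in V$.

We include rank zero in what follows by taking $N=0$. The morphism $v\mapsto G(v\odot p)-(v\cdot Np)X$ takes values in the subbundle $\calO(-1)^3$ of \eqref{eq:ses}. Endomorphisms of that bundle are constant matrices, so for some $A$,
\begin{equation}\label{eq:GA}
G(v\odot p)\equiv(v\cdot Np)X+Av\odot p\pmod K .
\end{equation}
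The left side is symmetric in $v$ and $p$. Hence the linear map $\Lambda$ defined by $\Lambda(v\times p)=Av\odot p-Ap\odot v$ satisfies
\begin{equation}\label{eq:Lambda}
\Lambda(v\times p)\equiv-\bigl(v\cdot(N-N^T)p\bigr)X\pmod K .
\end{equation}
So there is a plane $\Pi$ on which $\Lambda(w)=l(w)K$, with $l$ linear. The quadratic form $\Lambda(w)$ vanishes at the vector $w$, so $l(w)\,Kw\cdot w=0$ on $\Pi$. An invertible $K$ does not vanish on a plane. Hence $\Lambda=0$ on $\Pi$.

For independent $v$ and $p$, the identity $Av\odot p=Ap\odot v$ forces $Av=\kappa v$ and $Ap=\kappa p$, by unique factorization. Thus $A$ is scalar on $w^\perp$ for each non-zero $w\in\Pi$. Two such planes intersect and span, so $A=\kappa I$.

If the rank were one, \eqref{eq:Lambda} would now make $N$ symmetric. Then $N:(q\odot p)=0$ for all $p$, contradicting Lemma~\ref{lem:span}. So the rank is zero, and \eqref{eq:GA} is the claim.
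\end{proof}

\subsection{Rigidity of the first motion}

\begin{proof}[Proof of Theorem~\ref{thm:D}, first case]
Apply Proposition~\ref{prop:scalar} to $E\mapsto L^{-1}G(E)L^{-T}$, with $L^{-1}K'L^{-T}$ in place of $K$. It gives $G(E)\equiv\kappa LEL^T$. Then \eqref{eq:firstmotion} shows that $q'(Lp)=\kappa Lq(p)$, so $|Lq(p)|$ is constant. Since $q\cdot p>0$, the map $q$ of the unit sphere is homotopic to the identity, and therefore onto. Hence $L$ is a multiple of an orthogonal matrix.
\end{proof}

For the second case, let $\Sym_0$ be the space of trace-free symmetric matrices.

\begin{lemma}\label{lem:cubic}
Suppose $g\in GL(\Sym_0)$ maps a non-empty open set of double couples to double couples. Then $g(X)=c\,RXR^T$ for some $c\ne0$ and some orthogonal $R$.
\end{lemma}

\begin{proof}
The cubic $\det X=\frac13\tr X^3$ is irreducible on $\Sym_0$. Otherwise it would have a linear factor, whose kernel would be invariant under the connected group $SO(3)$. The double couples are its smooth real zeros, so $\det\circ g$ is a multiple of $\det$.

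The Hessian of the cubic at $X$ is the form $Y\mapsto2\tr(XY^2)$. Take $X=\operatorname{diag}(x_1,x_2,x_3)$. On off-diagonal matrices the Hessian has eigenvalues $-x_1,-x_2,-x_3$. On diagonal ones its determinant is $-\frac23|X|^2$. So the Hessian determinant is $\frac23|X|^2\det X$. It is a covariant of the cubic, so $g$ preserves $|X|^2$ up to a factor.

A multiple of $g$ therefore preserves both $\tr X^2$ and $\tr X^3$. Extended by $I\mapsto I$, it preserves the product $\frac12(XY+YX)$. The automorphisms of this Jordan algebra are the conjugations by orthogonal matrices \cite{FK}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}, second case]
Identify $\Sym/\R I$ with $\Sym_0$. Lemma~\ref{lem:cubic}, applied to $G^{-T}$, shows that $G(E)\equiv c\,RER^T$. The matrices $q'\odot Lp$ and $c\,Rq\odot Rp$ differ by a multiple of $I$, and both have middle eigenvalue zero. So they are equal. Comparing the gaps between their extreme eigenvalues gives $|Lp|=|c|\,|p|$. Thus $L=cRQ$ with $Q$ orthogonal, and
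\[
R^Tq'\odot Qp=q\odot p .
\]
It remains to show that $Q=\pm I$.

Suppose not. Then $Qp$ is not parallel to $p$ for generic $p$, so $Qp\parallel q$. Changing the sign of $Q$ if necessary, $q(p)=Qp/|p|$ for all $p$. By (A1), $Q$ is a rotation through an angle $0<\vartheta<\pi/2$. Let $J$ be the quarter turn about the same axis. For unit $p$ in the plane of rotation, the eigenvector equation gives
\[
\ba(Qp\odot p):(JQp\odot p)=0 .
\]
This identity persists when $\ba$ is averaged over the rotations about the axis. On strains in the plane, the averaged form is $\lambda\tr E\tr E'+2\mu\,E:E'$, and positivity gives $\lambda+\mu>0$. The identity becomes $(\lambda+\mu)\sin\vartheta\cos\vartheta=0$, which is impossible.
\end{proof}

\subsection{Which tensors are invisible to qP plane waves?}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
Consider the quartic $h(p)=\bH(p\otimes p):(p\otimes p)$. At a critical point on the unit sphere, $\bH(p\otimes p)p=h(p)p$. By the symmetry of $\bH$,
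\[
0=\bH(q\odot p):(p\otimes p)=q\cdot\bH(p\otimes p)p=h(p)\;q\cdot p .
\]
By (A1), the maximum and the minimum of $h$ on the sphere vanish, so $h\equiv0$.

The map $\bH\mapsto h$ sends a space of dimension $21$ onto the $15$-dimensional space of quartics. Its kernel contains the six-dimensional space of tensors \eqref{eq:HB}, since $\cof(p\otimes p)=0$. Therefore $\bH=\bH_B$ for a unique $B$.

From $\cof(v\odot p)=-\frac14(v\times p)\otimes(v\times p)$ we obtain
\[
\bH_B(v\odot p):(v'\odot p)=B(v\times p)\cdot(v'\times p).
\]
So $q\times p$ lies in the kernel of the form $B$ restricted to $p^\perp$. Suppose $q\times p$ does not vanish identically. By analyticity it is non-zero for generic $p$. For unit $p$ the determinant of the restricted form is $(\cof B)p\cdot p$, so this vanishes for all $p$. Hence $B$ has rank at most one. If $B=\mu\,w\otimes w\neq0$, the kernel condition reads $w\cdot(q\times p)=0$, so $w$ is sagittal.
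\end{proof}

\begin{thebibliography}{dHILS21}

\bibitem[BCGS11]{BCGS} R. Bartolo, E. Caponio, A. V. Germinario and M. S\'anchez, \emph{Convex domains of Finsler and Riemannian manifolds}, Calc. Var. Partial Differential Equations \textbf{40} (2011), 335--356.

\bibitem[Boa54]{Boas} R. P. Boas, \emph{Entire Functions}, Academic Press, 1954.

\bibitem[\v Cer01]{Cerveny} V. \v Cerven\'y, \emph{Seismic Ray Theory}, Cambridge University Press, 2001.

\bibitem[Dah96]{Dahm} T. Dahm, \emph{Relative moment tensor inversion based on ray theory: theory and synthetic tests}, Geophys. J. Int. \textbf{124} (1996), 245--257.

\bibitem[dHILS19]{dHILS1} M. V. de Hoop, J. Ilmavirta, M. Lassas and T. Saksala, \emph{Determination of a compact Finsler manifold from its boundary distance map and an inverse problem in elasticity}, arXiv:1901.03902.

\bibitem[dHILS21]{dHILS2} M. V. de Hoop, J. Ilmavirta, M. Lassas and T. Saksala, \emph{Stable reconstruction of simple Riemannian manifolds from unknown interior sources}, arXiv:2102.11799.

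\bibitem[dHILV23]{dHILV} M. V. de Hoop, J. Ilmavirta, M. Lassas and A. V\'arilly-Alvarado, \emph{Reconstruction of anisotropic stiffness tensors from partial data around one polarization}, arXiv:2307.03312.

\bibitem[dHNZ19]{dHNZ} M. V. de Hoop, G. Nakamura and J. Zhai, \emph{Unique recovery of piecewise analytic density and stiffness tensor from the elastic-wave Dirichlet-to-Neumann map}, SIAM J. Appl. Math. \textbf{79} (2019), 2359--2384.

\bibitem[dHS18]{dHS} M. V. de Hoop and T. Saksala, \emph{Inverse problem of travel time difference functions on compact Riemannian manifold with boundary}, arXiv:1807.02576.

\bibitem[dHUV19]{dHUV} M. V. de Hoop, G. Uhlmann and A. Vasy, \emph{Recovery of material parameters in transversely isotropic media}, arXiv:1902.09394.

\bibitem[FK94]{FK} J. Faraut and A. Kor\'anyi, \emph{Analysis on Symmetric Cones}, Oxford University Press, 1994.

\bibitem[Gre39]{Green} G. Green, \emph{On the propagation of light in crystallized media}, Trans. Cambridge Philos. Soc. \textbf{7} (1839), 121--140.

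\bibitem[Har77]{Hartshorne} R. Hartshorne, \emph{Algebraic Geometry}, Springer, 1977.

\bibitem[ISS26]{ISS} J. Ilmavirta, T. Saksala and H. Schl\"uter, \emph{Travel time tomography for elliptically anisotropic elastic planar media}, arXiv:2610.13747.

\bibitem[ISTU26]{ISTU} J. Ilmavirta, T. Saksala, A. Tarikere and G. Uhlmann, \emph{Determination of wave speed from point sources}, arXiv:2609.06225.

\bibitem[ISSW26]{ISSW} J. Ilmavirta, M. Salo, H. Schl\"uter and D. Windisch, \emph{Boundary determination from the anisotropic elastic Dirichlet-to-Neumann map}, arXiv:2611.04856.

\bibitem[IH12]{IH} Y. Itin and F. W. Hehl, \emph{The constitutive tensor of linear elasticity: its decompositions, Cauchy relations, null Lagrangians, and wave propagation}, arXiv:1208.1041.

\bibitem[Iva18]{Iv} S. Ivanov, \emph{Distance difference representations of Riemannian manifolds}, arXiv:1806.05257.

\bibitem[LS15]{LS} M. Lassas and T. Saksala, \emph{Determination of a Riemannian manifold from the distance difference functions}, arXiv:1510.06157.

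\bibitem[PS22]{PS} E. Pavlechko and T. Saksala, \emph{Uniqueness of the partial travel time representation of a compact Riemannian manifold with strictly convex boundary}, arXiv:2201.01887.

\bibitem[Vav04]{V1} V. Vavry\v cuk, \emph{Inversion for anisotropy from non-double-couple components of moment tensors}, J. Geophys. Res. \textbf{109} (2004), B07306.

\bibitem[Vav05]{V2} V. Vavry\v cuk, \emph{Focal mechanisms in anisotropic media}, Geophys. J. Int. \textbf{161} (2005), 334--346.

\end{thebibliography}

\end{document}
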